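# The fragmentation equation with shattering beyond self-similarity: an approach via regeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large time behavior of the fragmentation equation in the shattering regime for kernels that are not self-similar. The main results concern infinite splitting rates, under upper and lower bounds of stable type on the kernel. We prove that there is exactly one quasi-stationary solution for each decay rate. Every solution with bounded initial support follows this family in total variation, with a parameter given by a saddle point, and we obtain an exact equivalent of its mass. For arbitrary initial measures we give a necessary and sufficient condition for the same behavior.

The profile known for self-similar kernels turns out to be universal: it appears as soon as the kernel is asymptotically self-similar at small sizes. For kernels of product form, a self-similar profile exists if and only if the splitting rate is regularly varying. We also treat finite splitting rates with continuous coefficients.

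## 1. Introduction and main results

Polymer chains, crushed minerals and droplets all evolve by repeated splitting. If particles split independently of each other, the concentration $n_t(x)$ of particles of mass $x$ obeys

$$\partial_t n_t(x)=\int_x^\infty a(y)b(y,x)n_t(y)\,dy-a(x)n_t(x),\tag{1}$$

where $a(x)$ is the splitting rate and $b(x,\cdot)$ describes the fragments, with $\int_0^x yb(x,y)\,dy=x$. We use the following weak form, which allows infinite splitting rates:

$$\partial_t\langle\mu_t,f\rangle=\int_0^\infty\!\!\int_0^1\big(f(xy)-yf(x)\big)B(x,dy)\,\mu_t(dx),\qquad f\in C^1_c(0,\infty).\tag{2}$$

Equation (1) corresponds to $B(x,dy)=a(x)\,x\,b(x,xy)\,dy$.

When small particles split fast enough, mass is lost to dust. This is the *shattering* phenomenon of Filippov [7] and McGrady and Ziff [13]. The basic questions are then how fast the remaining mass decreases and how it is distributed.

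These questions have been studied for self-similar kernels $B(x,dy)=x^\alpha B_0(dy)$. The case $\alpha>0$, where mass is conserved, is treated in [6]. For $\alpha<0$, Haas [9] proved that rescaled solutions converge weakly to a quasi-stationary profile, under a regular variation assumption on $B_0$. Haas and Rivero [11] weakened this assumption for solutions started from a point. For the same solutions, Minchev and Savov [14] and Haas [10] obtained exact equivalents of the mass. All these works depend on identities for exponential functionals of subordinators, such as the factorization of Bertoin and Yor [2], which require exact self-similarity. For kernels $\tau(x)B_0(dy)$, criteria for the loss of mass are given in [8]. To our knowledge, the profile has not been described for any general class of kernels that are not self-similar.

The goal of this paper is to give such a description. The general theory of quasi-stationarity [3, 4] does not apply to our main case: the mass decreases faster than any exponential, so there is no principal eigenvalue.

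We normalize $\int x\mu_0(dx)=1$. As in [8, 9], *the solution* of (2) is the one constructed from a tagged particle. This is a nonincreasing Markov process $X$ which jumps from $x$ to $xy$ at rate $yB(x,dy)$ and reaches $0$ at time $\zeta$; see Section 2 for its definition and existence. Thus

$$x\mu_t(dx)=\mathbb P(X(t)\in dx),\qquad m(t):=\int x\mu_t(dx)=\mathbb P(\zeta>t).$$

We call $\rho_t(dx):=x\mu_t(dx)/m(t)$ the *profile*, write $\|\cdot\|$ for the total variation norm, and set

$$\phi(x,p):=\int_0^1(1-y^p)\,yB(x,dy).$$

Except in Sections 1.4 and 6, we make the following assumption.

**Hypothesis (A).** There are a nonincreasing function $\tau>0$ on $(0,\infty)$, a nondecreasing function $\Phi$ on $[1,\infty)$ with $\Phi(1)=1$, and constants $\Lambda\ge1$, $0<y_0<1$, $0<\alpha_1\le\alpha_2$, $0<\beta_1\le\beta_2<1$, such that for all $x>0$ and $p,r\ge1$:

- **(A1)** $\Lambda^{-1}r^{\alpha_1}\le\tau(x/r)/\tau(x)\le\Lambda r^{\alpha_2}$ and $\Lambda^{-1}r^{\beta_1}\le\Phi(rp)/\Phi(p)\le\Lambda r^{\beta_2}$;
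- **(A2)** $\phi(x,p)\le\Lambda\tau(x)\Phi(p)$;
- **(A3)** $B(x,dy)\ge\Lambda^{-1}\tau(x)\,\Phi\big(\frac1{1-y}\big)\frac{dy}{1-y}$ on $[y_0,1)$.

These are only bounds. The kernel may have singular parts and need not converge in any sense as $x\to0$. A model case is

$$B(x,dy)=\kappa(x,y)\,x^\alpha(1-y)^{-1-\beta}dy,\qquad \alpha<0<\beta<1,\tag{3}$$

with $\kappa$ bounded above and away from $0$.

A solution is *quasi-stationary* if its profile does not depend on $t$. The profile is then called a quasi-stationary distribution.

**Theorem 1.1.** *For each $\lambda>0$ there is exactly one quasi-stationary distribution $\nu_\lambda$ with $m(t)=e^{-\lambda t}$, and there are no others. Moreover, $\|\nu_\lambda-\nu_{\lambda'}\|\le C|\ln(\lambda/\lambda')|$.*

### 1.1. Initial measure with bounded support

Let $K(x,s):=\ln\mathbb E_x[e^{s\zeta}]$. We will see that this is always finite and that, when $t\tau(x)$ is large, the equation $\partial_sK(x,s)=t$ has a unique solution $s(x,t)>0$. Put

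$$\bar m(x,t):=\frac{\exp(K(x,s)-st)}{s\sqrt{2\pi\,\partial_s^2K(x,s)}}\quad\text{at } s=s(x,t).$$

**Theorem 1.2.** *Suppose that the support of $\mu_0$ has a finite supremum $x_0$. As $t\to\infty$,*

$$\|\rho_t-\nu_{s(x_0,t)}\|\to0\qquad\text{and}\qquad m(t)\sim\int_{[x_0/2,x_0]}\bar m(x,t)\,x\mu_0(dx).$$

So the solution forgets everything about $\mu_0$ except $x_0$, as far as its profile is concerned, and moves along the curve $\lambda\mapsto\nu_\lambda$. In the case (3), $s(x_0,t)$ is of order $t^{\beta/(1-\beta)}$. For continuous kernels the speed is explicit. Let $p(x,s)$ be the solution of $\phi(x,p)=s$.

**Proposition 1.3.** *In the setting of Theorem 1.2, suppose that $\phi(x',p)/\phi(x,p)\to1$ as $x'/x\to1$ and $p\to\infty$, locally uniformly in $x\in(0,\infty)$. Let $K_0(s):=\int_0^{x_0}p(x,s)\,dx/x$. Then*

$$s(x_0,t)\sim(K_0')^{-1}(t)\qquad\text{and}\qquad-\ln m(t)\sim\sup_{s>0}\,(st-K_0(s)).$$

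### 1.2. Arbitrary initial measure

Large initial particles can change the behavior, as observed in [9]. The next result identifies all solutions that become quasi-stationary.

**Theorem 1.4.** *For any $\mu_0$, the following are equivalent as $t\to\infty$.*

1. *For some positive function $\lambda$, $\|\rho_t-\nu_{\lambda(t)}\|\to0$.*
2. *For some positive function $\lambda$, $m(t+u/\lambda(t))/m(t)\to e^{-u}$ for all $u\ge0$.*
3. *For some function $x(t)$ with $t\tau(x(t))\to\infty$, we have $X(0)/x(t)\to1$ in probability under $\mathbb P(\,\cdot\mid\zeta>t)$.*

*In that case $\lambda(t)\sim s(x(t),t)$ and $m(t)\sim\int_{[x(t)/2,\,2x(t)]}\bar m(x,t)\,x\mu_0(dx)$.*

Condition 3 says that the surviving mass comes from a single initial size. Condition 2 says that $\zeta$ is in the Gumbel domain of attraction; its role for self-similar processes was discovered in [11]. In Example 3 we use the theorem to remove, for self-similar kernels satisfying (A), the assumption on $(\ln m)'$ made in [9, Theorem 1.6(ii)].

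### 1.3. Self-similar profiles

Given $\alpha<0$ and $B_0$, let $\phi_0(p)=\int(1-y^p)yB_0(dy)$. The profile found in [9] is the law of $R^{1/|\alpha|}$, where the law of $R$ is determined by $\mathbb E[R^n]=\phi_0(|\alpha|)\cdots\phi_0(n|\alpha|)$. Set $g(\lambda):=\sup\{x:\tau(x)\ge\lambda\}$.

**Theorem 1.5.** *Let $\mu_0$ be as in Theorem 1.2.*

*(i) Suppose that $\tau$ is regularly varying at $0$ with index $\alpha$, and that the finite measures $(1-y)yB(x,dy)/\tau(x)$ converge weakly on $(0,1)$ to $(1-y)yB_0(dy)$ as $x\to0$. Then, conditionally on $\zeta>t$, $X(t)/g(s(x_0,t))$ converges in law to $R^{1/|\alpha|}$.*

*(ii) Conversely, suppose that $B(x,dy)=\tau(x)B_0(dy)$ and that for some function $h$, conditionally on $\zeta>t$, $X(t)/h(t)$ converges in law on $(0,\infty)$. Then $\tau$ is regularly varying at $0$.*

The profile is thus decided by the smallest sizes, whereas by Proposition 1.3 the speed depends on all sizes below $x_0$.

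### 1.4. Finite splitting rates

For equation (1), the tagged particle jumps from $x$ to $y$ with rate density $q(x,y)=a(x)b(x,y)y/x$. No rescaling is needed in this case. We take sizes in $(0,1]$ and do not assume (A).

**Theorem 1.6.** *Suppose that $q$ is continuous on $\{0<y\le x\le1\}$ with $q(1,1)>0$, that $a$ is continuous with $a(x)>a(1)$ for $x<1$, and that $\sup_{x\le\varepsilon}\mathbb E_x[\zeta]\to0$ as $\varepsilon\to0$. Then there is exactly one quasi-stationary distribution $\nu$ whose support has supremum $1$. For every $\mu_0$ whose support has supremum $1$, $\rho_t\to\nu$ weakly and $\ln m(t)\sim-a(1)t$.*

Our results leave out infinite rates that violate (A), such as slowly varying $\Phi$ or $\tau$, and purely singular kernels.

**Method.** We tilt the law of $X$ by $e^{s\zeta}$ and let size play the role of time. At a scale adapted to $s$, the particle regenerates in many small cells, and $\zeta$ becomes an additive functional of an inhomogeneous Markov chain. Regeneration by splitting a kernel is due to Athreya and Ney [1] and Nummelin [15]. Exponential tilting was used for subordinators by Jain and Pruitt [12]. Dolgopyat and Sarig [5] combine it with local limit theorems for uniformly elliptic inhomogeneous chains. Our chain is not of that kind, and we prove the estimates we need directly.

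**Organization of the paper.** Section 2 gives background on the tagged particle. Section 3 contains the main probabilistic result, Theorem 3.1, and the proof of Theorem 1.1. Theorems 1.2 and 1.4 and Proposition 1.3 are proved in Section 4, Theorem 1.5 in Section 5 and Theorem 1.6 in Section 6. Section 7 gives examples.

## 2. Background on the tagged particle

Constants $c,C>0$ may change from line to line and depend only on the constants in (A). We write $f\asymp g$ for $cg\le f\le Cg$.

We use the variable $z=-\ln x$, keep the same names for functions and measures, and write $\tau_z=\tau(e^{-z})$. Let $\Pi(z,\cdot)$ be the image of $yB(e^{-z},dy)$ under $y\mapsto-\ln y$. With $v_0=\min(1,|\ln y_0|)$, (A2) and (A3) give

$$\int(1\wedge pv)\,\Pi(z,dv)\le C\tau_z\Phi(p)\quad(p\ge1),\qquad\Pi(z,dv)\ge c\,\tau_z\Phi(1/v)\frac{dv}v\quad\text{on }(0,v_0].\tag{4}$$

### 2.1. The process

By a *tagged particle* we mean $X=e^{-Z}$, where $Z$ is a nondecreasing càdlàg strong Markov process with the following properties. It tends to $\infty$ at time $\zeta$ and stays there. Before $\zeta$ it moves only by jumps, and its jump measure has compensator $\Pi(Z_t,dv)\,dt$. The compensation formula shows that $x\mu_t(dx)=\mathbb P(X(t)\in dx)$ solves (2).

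We assume that such a process is given. Our proofs use no continuity of the kernel. Here are two standard constructions.

- If $B(x,dy)=r(x)B_0(dy)$ with $r$ measurable, $Z$ is a time-changed subordinator, as in [8]. We always use this construction for such kernels.
- Suppose that for each $M$ the map $z\mapsto\Pi(z,(\cdot,\infty))\in L^1(0,M)$ is locally Lipschitz. Let $j(z,\cdot)$ be the inverse of this tail, and $\mathcal N$ a Poisson measure with intensity $dt\,du$. Picard iteration in $L^1$, up to the exit times of bounded intervals, gives a unique solution of $dZ_t=\int j(Z_{t-},u)\,\mathcal N(dt,du)$. This covers (3) when $\kappa$ is locally Lipschitz in $x$, uniformly in $y$.

### 2.2. Two estimates

**Lemma 2.1.** *For $0<h\le1$, $\mathbb P_z(Z_t\ge z+h)\le Ct\tau_z\Phi(1/h)$. Moreover, $\mathbb E_z[\zeta]\le C/\tau_z$.*

*Proof.* If $Z_t\ge z+h$, the sum of $1\wedge(\Delta Z/h)$ over the jumps made from $[z,z+h)$ up to time $t$ is at least $1$. The first claim follows from (4) and the compensation formula.

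While $Z\in[n,n+1)$, jumps with size in $[v_0/2,v_0]$ occur at rate at least $c\tau_n$, and at most $C$ of them can occur. So the mean time spent there is at most $C/\tau_n$. Sum over $n\ge\lfloor z\rfloor$ using (A1). ∎

We also use Khasminskii's bound, which follows from the Markov property: if $\mathbb E_z[\zeta]\le\varepsilon$ for all $z\ge b$, then $\mathbb E_z[\zeta^n]\le n!\,\varepsilon^n$ for these $z$.

## 3. Asymptotic behavior of the tagged particle

**Theorem 3.1.** *The function $K$ is finite, and $s(z,t)$ is well defined when $t\tau_z$ is large enough. As $t\tau_z\to\infty$, uniformly in $z\in\mathbb R$ and in Borel sets $A\subset\mathbb R$,*

$$\mathbb P_z(Z_t\in A)=\bar m(z,t)\big(\nu_{s(z,t)}(A)+o(1)\big).$$

### 3.1. Cells and regeneration

Fix $s>0$ and a large constant $D$. For $n\in\mathbb Z$, let $M_n$ be the smallest integer $M\ge2/v_0$ such that $\tau_n\Phi(M)\ge Ds$. This sequence is nonincreasing, and it is constant from a first index $n_*$ on. By (A1), for $n\le n'\le n_*$,

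$$\tau_n\Phi(M_n)\asymp Ds,\qquad M_{n-1}\le CM_n,\qquad M_{n'}\le Ce^{-\alpha_1(n'-n)}M_n.\tag{5}$$

Cut each $[n,n+1)$ into $M_n$ equal half-open *cells*. Number all cells $J_k$, $k\in\mathbb Z$, from left to right, with $J_0$ starting at $n_*$. Let $k(z)$ be the index of the cell containing $z$, and set $N(z):=\max(0,-k(z))$.

Let $z\in J_k$ and $J_{k+1}\subset[n,n+1)$. Every point of $J_{k+1}$ is within $2/M_n\le v_0$ of $z$. By (4), the jump rate from $z$ dominates the density $c\tau_n\Phi(M_n)M_n\ge cDsM_n$ on $J_{k+1}$. Using also Lemma 2.1, we can fix $D$ once and for all so that:

- the jump kernel from $z$ dominates $4s$ times the uniform law on $J_{k(z)+1}$, for every $z$;
- $\mathbb E_z[\zeta]\le1/(4s)$ for $z\ge n_*$.

If $N(z)=0$, then $s\le C\tau_z$. If $N(z)\ge1$, summing (5) gives

$$N(z)\asymp M_{\lfloor z\rfloor},\qquad s\asymp\tau_z\Phi(N(z)).\tag{6}$$

In the same way, for $0\le\delta\le1$,

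$$c\delta N(z)-C\le N(z)-N(z+\delta)\le C\delta N(z)+C,\qquad N(z+\delta)\ge cN(z)-C.\tag{7}$$

**From now until Section 3.5 we take $1/s$ as the unit of time, so that $s=1$.** This divides $B$ and $\tau$ by $s$ and does not change the constants in (A).

Mark the jumps of $Z$ independently, with probability given by the Radon–Nikodym derivative of the dominated kernel above with respect to the full kernel. Marked jumps then occur at rate $4$ before $\zeta$, and each one sends $Z$ to a uniform point of the next cell. If we add independent points at rate $4$ after $\zeta$, the marked times have compensator $4t$ and therefore form a Poisson process.

Let $T_n$ be the time of the $n$th marked jump and $Y_n$ the index of the cell where it lands. If there are fewer than $n$ marked jumps, put $T_n=\zeta$ and $Y_n=\partial$. Write $(T,Y)=(T_1,Y_1)$. Let $\mathbb P_k$ be the law of the process started uniformly in $J_k$; the subscripts $j,k,l$ always denote cells. By compensation,

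$$\mathbb P_z(T\in dr,\ Y=j+1)=4\,\mathbb P_z(T>r,\ Z_r\in J_j)\,dr.\tag{8}$$

Given $(T,Y)$ with $Y\ne\partial$, the process restarts with law $\mathbb P_Y$. So $(T_n,Y_n)$ is a Markov renewal process and $Y_n$ is strictly increasing until it reaches $\partial$. We call $\partial$ and the integers $j\ge0$ *final states*. Note that $\mathbb E[e^{\theta T}]\le4/(4-\theta)$ for $0\le\theta<4$.

**Lemma 3.2.** *There are constants $r_0>0$ and $k_1\ge L\ge2$ with the following properties.*

*(i) For $k<0$, the measure $\mathbb P_k(T\in dr,\,Y=k+1)$ has a density $h_k\le4$ such that $e^{4r}h_k(r)$ is nonincreasing and $h_k\ge1$ on $[0,r_0]$.*

*(ii) If $z\in J_k$ and $k\le-k_1$, then $\mathbb E_z[e^{T/2};\,Y\le k+L]\ge11/10$.*

*Proof.* (i) By (8), $h_k(r)=4\mathbb P_k(Z_r\in J_k)$, because a marked jump leaves the cell. For the same reason $h_k(r+r')\le e^{-4r'}h_k(r)$. Considering starting points in the left half of $J_k$, Lemma 2.1 and (5) give $h_k(r)\ge2(1-Cr)$.

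(ii) Let $n=\lfloor z\rfloor$ and suppose that $L\le M_n$. The cells to the right of $z$ have length at least $1/M_n$. By Lemma 2.1, (5) and (A1),

$$\mathbb P_z(T>r,\ k(Z_r)<k+L)\ge e^{-4r}-\mathbb P_z\Big(Z_r\ge z+\frac{L-1}{M_n}\Big)\ge e^{-4r}-Cr(L-1)^{-\beta_1}.$$

Multiply by $4e^{r/2}$ and integrate over a large fixed interval $[0,R]$. Since $4\int_0^\infty e^{-7r/2}dr=8/7$, (8) gives the claim for a large fixed $L$. By (6), $L\le M_n$ holds as soon as $-k$ is large enough. ∎

### 3.2. A Harnack inequality

Let $\theta\in[1/2,2]$ and $w(z)=w_\theta(z):=\mathbb E_z[e^{\theta\zeta}]$. Let $w_k$ be the mean of $w$ on $J_k$, and $w_\partial=1$.

**Lemma 3.3.** *The function $w$ is finite, $1\le w\le2$ on $[n_*,\infty)$, and $w(z)\asymp w_{k(z)}$. For $k\le j\le0$,*

$$c\,e^{c(j-k)}\le w_k/w_j\le C\,e^{C(j-k)}.$$

*Proof.* The bound on $[n_*,\infty)$ is Khasminskii's. For $z\in J_k$,

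$$w(z)=\mathbb E_z[e^{\theta T}w_Y]\le2\sup_{j>k}w_j.\tag{9}$$

Finiteness follows by backward induction on $k$.

By Lemma 3.2, $w_k\ge cw_{k+1}$ for $k<0$, and $w_k\ge\frac{11}{10}\min_{k<l\le k+L}w_l$ for $k\le-k_1$. Fix $k\le j\le0$. Starting from $k$, move to the minimizing $l$ repeatedly, as long as the current index is at most $j-k_1$. This takes at least $(j-k-k_1)/L$ steps and ends in $(j-k_1,j]$. The inequality $w_l\ge cw_{l+1}$, applied at most $k_1$ times, then gives the lower bound on $w_k/w_j$.

Inserting this lower bound in (9) gives $w(z)\le Cw_{k+1}\le Cw_k$ for $z\in J_k$, $k<0$. Averaging and iterating gives the upper bound on $w_k/w_j$.

Finally, if $k\le-k_1$, Lemma 3.2(ii) gives $w(z)\ge\min_{k<l\le k+L}w_l\ge cw_k$. If $k>-k_1$, then $w(z)\ge1\ge cw_k$. ∎

Since $s$ was arbitrary, $K$ is finite everywhere.

### 3.3. Loss of memory under the tilted law

Define $\hat{\mathbb P}_z=e^{\theta\zeta}\mathbb P_z/w(z)$ and $\hat{\mathbb P}_k=e^{\theta\zeta}\mathbb P_k/w_k$. Under these laws $(T_n,Y_n)$ is again a Markov renewal process. The law of $(T,Y)$ is multiplied by $e^{\theta T}w_Y/w(z)$, respectively $e^{\theta T}w_Y/w_k$.

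Put $[j]=\min(j,0)$ and $[\partial]=0$. Start from $k<0$, or from a point of $J_k$, and let $\Delta=[Y]-k$. Lemma 3.3 gives $w_Y\le Ce^{-c_1\Delta}w_k$ for some $c_1>0$. Since $\mathbb E[e^{3T}]\le4$,

$$\hat{\mathbb E}\big[e^{T+c_1\Delta}\big]\le C.\tag{10}$$

Lemmas 3.2(i) and 3.3 also give, for $k<0$:

> **(U)** $\hat{\mathbb P}_k(Y=k+1)\ge c$. Given this event, $T$ has a nonincreasing density that is at most $C$ everywhere and at least $c$ on $[0,r_0]$.

Let $u(k,l)$ be the $\hat{\mathbb P}_k$-probability that the chain visits $l$, with $u(k,k)=1$.

**Lemma 3.4.** *We have $u(k,l)\ge c$ for $k\le l<0$. Let $H$ be a function on the states with $|H|\le1$ on final states and $H_k=g_k+\hat{\mathbb E}_k[H_Y]$ for $k<0$. Then, for $k\le j\le0$,*

$$\Big|H_k-H_j-\sum_{l=k}^{j-1}u(k,l)g_l\Big|\le Ce^{cj}+C\sum_{l=j}^{-1}e^{-c(l-j)}|g_l|.\tag{11}$$

*Proof.* For $l\le0$, let $F_l$ be the first state of the chain with $[F_l]\ge l$. Each state is visited at most once, so (10) gives, for $k\le l$ and $i\ge1$,

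$$\hat{\mathbb P}_k([F_l]\ge l+i)\le\sum_{l'<l}\hat{\mathbb P}_{l'}(\Delta\ge l+i-l')\le Ce^{-c_1i}.$$

Hence, for a constant $L_1$, the chain started from $k\le l<0$ visits $[l-L_1,l]$ with probability at least $1/2$. By (U) it then reaches $l$ by unit steps with probability bounded below. So $u(k,l)\ge c_2>0$.

Next let $l_0\le0$, and let $f$ satisfy $|f|\le1$ and $f_k=\hat{\mathbb E}_k[f_Y]$ for $k<l_0$. We claim that

$$|f_k-f_j|\le2e^{-\varepsilon(l_0-j)}\qquad(k\le j\le l_0)\tag{12}$$

for a constant $\varepsilon>0$. Let $O_l$ be the oscillation of $f$ on $(-\infty,l]$ if $l<l_0$, and $O_l=2$ otherwise. For $k\le l<l_0$, we have $f_k=\hat{\mathbb E}_k[f_{F_l}]$. The laws of $F_l$ from two such starting points can be coupled so that both equal $l$ with probability $c_2$. Thus, for any $L_2\ge1$,

$$O_l\le(1-c_2)O_{l+L_2}+C\sum_{i>L_2}e^{-c_1i}O_{l+i}.$$

Choose $L_2$ large and then $\varepsilon$ small, so that $(1-c_2)e^{\varepsilon L_2}+C\sum_{i>L_2}e^{-(c_1-\varepsilon)i}\le1$. Backward induction gives $O_l\le2e^{\varepsilon(l-l_0)}$ for all $l$, which proves (12).

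Finally, $H_k=\sum_{l=k}^{-1}u(k,l)g_l+\hat{\mathbb E}_k[H_{F_0}]$. Apply (12) to $u(\cdot,l)$ with $l_0=l$, and to the last term with $l_0=0$. This gives (11). ∎

Let $K_1,K_2,K_3$ be the first three cumulants of $\zeta$ under the tilted law, as functions of the starting point or cell. Thus $K_i(z)=\partial_\theta^iK(z,\theta)$.

**Proposition 3.5.** *For $i=1,2,3$, $|K_i(z)|\le C(N(z)+1)$. For $i=1,2$ and $z\le z'$,*

$$c\big(N(z)-N(z')\big)-C\le K_i(z)-K_i(z')\le C\big(N(z)-N(z')\big)+C.$$

*Proof.* By Khasminskii's bound, the $K_i$ are bounded on $[n_*,\infty)$ and on final states. Given $(T,Y)$, the variable $\zeta-T$ has the law of $\zeta$ under $\hat{\mathbb P}_Y$. With $S=T+K_1(Y)-K_1(k)$, which is centered, this gives

$$\begin{aligned}K_1(k)&=\hat{\mathbb E}_k[K_1(Y)]+\hat{\mathbb E}_k[T],\\K_2(k)&=\hat{\mathbb E}_k[K_2(Y)]+\hat{\mathbb E}_k[S^2],\\K_3(k)&=\hat{\mathbb E}_k[K_3(Y)]+\hat{\mathbb E}_k\big[S^3+3S\,(K_2(Y)-K_2(k))\big].\end{aligned}$$

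We apply (11) to these equations in turn. In the first, the last term is $\asymp1$ by (10) and (U). So $c(j-k)-C\le K_1(k)-K_1(j)\le C(j-k)+C$ for $k\le j\le0$.

It follows that $|S|\le T+C\Delta+C$, so $\hat{\mathbb E}_k[S^2]\le C$. Also $\hat{\mathbb E}_k[S^2]\ge c$, because by (U) the conditional variance of $T$ on a unit step is bounded below. Hence $K_2$ satisfies the same bounds as $K_1$. The last term of the third equation is then bounded, and $|K_3(k)-K_3(j)|\le C(j-k)+C$.

The three identities also hold for a starting point $z\in J_k$. With (10), they give $K_i(z)=K_i(k)+O(1)$, successively for $i=1,2,3$. ∎

### 3.4. Quasi-stationary distributions: proof of Theorem 1.1

Let $P_t$ be the semigroup of $Z$ on $\mathbb R$, and set

$$G_\theta:=\int_0^\infty e^{\theta t}P_t\,dt,\qquad\gamma_\theta(z,\cdot):=\frac{\theta\,G_\theta(z,\cdot)}{w_\theta(z)}.$$

The total mass of $\gamma_\theta(z,\cdot)$ is $1-1/w_\theta(z)$.

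**Proposition 3.6.** *There are probability measures $\nu_\theta$ on $\mathbb R$ such that, for $\theta,\theta'\in[1/2,2]$ and all $z$,*

$$\|\gamma_\theta(z,\cdot)-\nu_\theta\|\le Ce^{-cN(z)},\qquad\|\nu_\theta-\nu_{\theta'}\|\le C|\theta-\theta'|.$$

*Proof.* Fix a Borel set $A$ and let $H_k=\theta w_k^{-1}\mathbb E_k\int_0^\zeta e^{\theta t}\mathbf 1_A(Z_t)\,dt\in[0,1]$, with $H_\partial=0$. Splitting the integral at $T$ gives $H_k=g_k+\hat{\mathbb E}_k[H_Y]$, where $0\le g_k\le1/w_k\le Ce^{ck}$. By (11), $|H_k-H_j|\le Ce^{cj}$ for $k\le j\le0$, uniformly in $A$. So $H_k$ converges uniformly in $A$ as $k\to-\infty$, and the limit $\nu_\theta(A)$ is a probability measure. One more step from the point $z$, with (10), gives the first estimate.

For the second, we first bound $G_\theta(z,J_k)$ for $k<0$. Let $\sigma$ be the first time at which $k(Z)\ge k$. The process leaves $J_k$ no later than the next marked jump. Moreover $w(z)=\mathbb E_z[e^{\theta\sigma}w(Z_\sigma)]$. Hence

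$$G_\theta(z,J_k)\le C\,\mathbb E_z[e^{\theta\sigma};\,Z_\sigma\in J_k]\le Cw(z)/w_k.$$

Together with $G_\theta(z,\mathbb R)\le2w(z)$, this gives

$$\int G_\theta(z,dy)\,w_\theta(y)e^{-cN(y)}\le Cw_\theta(z).\tag{13}$$

For $\theta'<\theta$, the Markov property gives $G_\theta=G_{\theta'}+(\theta-\theta')G_\theta G_{\theta'}$ and $w_\theta=w_{\theta'}+(\theta-\theta')G_\theta w_{\theta'}$. Therefore

$$\frac{\theta'}\theta\gamma_\theta(z,\cdot)=\frac{w_{\theta'}(z)}{w_\theta(z)}\gamma_{\theta'}(z,\cdot)+(\theta-\theta')\int\frac{G_\theta(z,dy)\,w_{\theta'}(y)}{w_\theta(z)}\gamma_{\theta'}(y,\cdot),$$

and the right side is a convex combination. By the first estimate, (13) and $w_{\theta'}\le w_\theta$, it is within $Ce^{-cN(z)}+C(\theta-\theta')$ of $\nu_{\theta'}$. Let $z\to-\infty$. ∎

In the original time unit, this defines $\nu_\lambda=\lim_{z\to-\infty}\gamma_\lambda(z,\cdot)$ for every $\lambda>0$. The limit does not depend on the cells, and the continuity bound of Theorem 1.1 follows.

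*Existence.* We have $e^{\lambda t}G_\lambda P_t=G_\lambda-\int_0^te^{\lambda r}P_r\,dr$. Multiply by $\lambda/w_\lambda(z)$ and let $z\to-\infty$. Since $w_\lambda(z)\to\infty$, we get $\nu_\lambda P_t=e^{-\lambda t}\nu_\lambda$.

*Uniqueness.* Let $\nu$ be quasi-stationary. By the Markov property, $\nu P_t=e^{-\lambda t}\nu$ for some $\lambda\in(0,\infty)$. For $\lambda/2\le\theta<\lambda$, we have $\nu G_\theta=\nu/(\lambda-\theta)$ and $\int w_\theta\,d\nu=\lambda/(\lambda-\theta)$. Hence

$$\frac\theta\lambda\,\nu=\int\tilde\nu_\theta(dz)\,\gamma_\theta(z,\cdot),\qquad\tilde\nu_\theta:=\frac{\lambda-\theta}\lambda\,w_\theta\,\nu,$$

where $\tilde\nu_\theta$ is a probability measure. Since $w_\lambda$ is bounded on each $[b,\infty)$, we have $\tilde\nu_\theta([b,\infty))\to0$ as $\theta\uparrow\lambda$. Proposition 3.6, with $s=\lambda$, gives $\|\nu-\nu_\theta\|\to0$. So $\nu=\nu_\lambda$. ∎

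### 3.5. Proof of Theorem 3.1

*The saddle point.* We return for a moment to the original time unit, and let $N=N(z)$ be computed at scale $s$. By (6), $N$ is large exactly when $s/\tau_z$ is large. In that range, Proposition 3.5 gives

$$s\,\partial_sK\asymp s^2\partial_s^2K\asymp N,\qquad\tau_z\,\partial_sK\asymp N/\Phi(N).\tag{14}$$

Now $\partial_sK$ is continuous and strictly increasing in $s$, and $N/\Phi(N)\to\infty$ since $\beta_2<1$. So $s(z,t)$ exists and is unique when $t\tau_z$ is large. At $s=s(z,t)$, we have $N\to\infty$ if and only if $t\tau_z\to\infty$.

Consider any sequence of triples $(z,t,A)$ with $t\tau_z\to\infty$. For each, choose the time unit so that $s(z,t)=1$, and use the tilt $\theta=1$. Let $\sigma^2=K_2(z)\asymp N$ and

$$f(r):=e^r\,\mathbb P_z(Z_r\in A)/w(z)\quad(r\ge0),\qquad f(r)=0\quad(r<0).$$

Passing to a subsequence, assume that $\nu_1(A)\to\ell$. It suffices to prove that $\sigma f(t)\to\ell/\sqrt{2\pi}$.

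*Step 1: a central limit theorem.* For $|\eta|\le1/2$,

$$\int e^{\eta r}f(r)\,dr=\frac{w_{1+\eta}(z)}{w_1(z)}\cdot\frac{\gamma_{1+\eta}(z,A)}{1+\eta}.$$

By Proposition 3.5, $\ln(w_{1+\eta}(z)/w_1(z))=\eta t+\eta^2\sigma^2/2+O(|\eta|^3N)$. Take $\eta=\xi/\sigma$ and use Proposition 3.6. We get $\int e^{\xi(r-t)/\sigma}f(r)\,dr\to\ell e^{\xi^2/2}$ for every real $\xi$. Convergence of Laplace transforms implies convergence of Fourier transforms, so

$$\int e^{i\xi(r-t)/\sigma}f(r)\,dr\to\ell e^{-\xi^2/2}.\tag{15}$$

*Step 2: smoothing.* Let $n=\lfloor\varepsilon N\rfloor$ for a small constant $\varepsilon$. Define $f_j$ as $f$, but under $\mathbb P_j$ and with $w_j$, and put $f_\partial=0$. Markov's inequality gives $0\le f_j\le1$, and also $\int f_j\le1$. By regeneration at $T_n$,

$$f(r)=\frac{e^r\,\mathbb P_z(r<T_n,\ Z_r\in A)}{w(z)}+\hat{\mathbb E}_z\big[f_{Y_n}(r-T_n)\big]\qquad(r\ge0).$$

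Since $\mathbb E_z[e^{2T_n}]\le2^n$ and $w(z)\ge ce^{cN}$, the first term is at most $Ce^{-cN}e^{-r}$ if $\varepsilon$ is small.

Let $\mathcal G$ be the event that $[Y_n]<0$ and that at least $c_3N$ of the steps $Y_i\to Y_{i+1}$, $1\le i<n$, are unit steps. By (10), $\hat{\mathbb P}_z([Y_n]=0)\le C^ne^{-c_1N}$. By (U), the number of unit steps satisfies a binomial lower tail bound. So $\hat{\mathbb P}_z(\mathcal G^c)\le Ce^{-cN}$ for suitable constants $\varepsilon$ and $c_3$. Therefore

$$f^*(r):=\hat{\mathbb E}_z\big[f_{Y_n}(r-T_n);\,\mathcal G\big]$$

differs from $f$ by at most $Ce^{-cN}$, both uniformly and in $L^1$. In particular, (15) holds for $f^*$.

Given $Y_1,\dots,Y_n$, the durations $T_{i+1}-T_i$ are independent. By (U), the duration of a unit step has a bounded monotone density with a uniform component on $[0,r_0]$. The modulus of its characteristic function is thus at most

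$$\chi(\eta):=\min\big(1-c(\eta^2\wedge1),\ C_4/|\eta|\big)$$

for a constant $C_4$. It follows that $f^*$ is continuous and that its Fourier transform satisfies $|\widehat{f^*}(\eta)|\le\chi(\eta)^{c_3N}$.

*Step 3: inversion.* We have

$$\sigma f^*(t)=\frac1{2\pi}\int e^{-i\xi t/\sigma}\,\widehat{f^*}(\xi/\sigma)\,d\xi.$$

For $|\xi|\le2C_4\sigma$, the integrand is bounded by $e^{-c\xi^2}$, since $\sigma^2\le CN$. The remaining range contributes $O(\sigma2^{-c_3N})$. By (15) and dominated convergence, $\sigma f^*(t)\to\ell/\sqrt{2\pi}$. As $\sigma e^{-cN}\to0$, the same holds for $f$. ∎

## 4. General initial measures

We first compare two starting points.

**Lemma 4.1.** *Let $z'=z+\delta$ with $\delta\ge0$, and let $N=N(z)$ at scale $s(z,t)$.*

*(i) If $t\tau_z$ is large, then $\mathbb P_{z'}(\zeta>t)\le C\sqrt N\,e^{-c(\delta\wedge1)N}\,\mathbb P_z(\zeta>t)$.*

*(ii) Along any sequence with $t\tau_z\to\infty$, $s(z',t)/s(z,t)\to1$ if and only if $\delta\to0$.*

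*Proof.* Take $s(z,t)=1$.

(i) Lemma 3.3 and (7) give $\mathbb P_{z'}(\zeta>t)\le e^{-t}w_1(z')\le Ce^{-c(\delta\wedge1)N}e^{-t}w_1(z)$. By Theorem 3.1 and (14), $e^{-t}w_1(z)\le C\sqrt N\,\mathbb P_z(\zeta>t)$.

(ii) By Proposition 3.5 and (7), the difference $t-\partial_\theta K(z',1)$ is at least $c(\delta\wedge1)N-C$. If $\delta\le1$, it is at most $C\delta N+C$. On $[1/2,2]$, $\partial_\theta^2K(z',\cdot)$ is at most $CN$, and it is at least $cN$ if $\delta\le1$. So the root of $\partial_\theta K(z',\theta)=t$ tends to $1$ exactly when $\delta\to0$. ∎

### 4.1. Proof of Theorem 1.4

Let $\pi_t$ be the law of $Z_0$ given $\zeta>t$. Then $\rho_t=\int\pi_t(dz)\,\mathbb P_z(Z_t\in\cdot\mid\zeta>t)$.

*3 ⇒ 1.* Combine Theorem 3.1, Lemma 4.1(ii) and the continuity bound in Theorem 1.1. This gives 1 with $\lambda(t)=s(x(t),t)$. Theorem 3.1 also gives the equivalent of $m(t)$.

*1 ⇒ 2.* By the Markov property, $m(t+r)/m(t)=\mathbb P_{\rho_t}(\zeta>r)$, and $\mathbb P_{\nu_\lambda}(\zeta>r)=e^{-\lambda r}$. Note that 2 determines $\lambda$ up to asymptotic equivalence.

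*2 ⇒ 3.* We first show that $m(2t)/m(t)\to0$. Condition 2, applied at $t$ and at $t+1/\lambda(t)$, gives $\lambda(t+1/\lambda(t))\sim\lambda(t)$. Define $t_{n+1}=t_n+1/\lambda(t_n)$, with $t_0$ large. Then $m(t_{n+1})\le m(t_n)/2$. Since $m>0$ by Theorem 3.1, $t_n\to\infty$. Consecutive increments of $(t_n)$ have ratio tending to $1$, so $t_{n+1}/t_n\to1$. The claim follows.

For large $L$, Theorem 3.1 and (14) give $c_L:=\inf_z\mathbb P_z(\zeta>2L/\tau_z)>0$. Hence

$$\pi_t(\{z:t\tau_z\le L\})\le\frac{m(2t)}{c_L\,m(t)}\to0.$$

Theorem 3.1 therefore applies with $\pi_t$-probability tending to $1$, and gives

$$\frac{m(t+u/\lambda(t))}{m(t)}=\int e^{-u\,s(z,t)/\lambda(t)}\,\pi_t(dz)+o(1),$$

the integral being over the set where $s(z,t)$ is defined. The left side tends to $e^{-u}$, so $s(Z_0,t)/\lambda(t)\to1$ in probability.

We can thus find sets $E_t$ with $\pi_t(E_t)\to1$, on which $t\tau_z\to\infty$ and $s(z,t)/\lambda(t)\to1$ uniformly. By Lemma 4.1(ii), their diameters tend to $0$. Choose $-\ln x(t)$ in $E_t$. ∎

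### 4.2. Proof of Theorem 1.2

Let $z_0=-\ln x_0$ and $\delta>0$. By Lemma 4.1(i), $\mathbb P_{z'}(\zeta>t)/\mathbb P_z(\zeta>t)\to0$ uniformly for $z\in[z_0,z_0+\delta]$ and $z'\ge z_0+2\delta$. Since $\mathbb P(Z_0\le z_0+\delta)>0$, we get $\pi_t([z_0+2\delta,\infty))\to0$. This is condition 3 of Theorem 1.4 with $x(t)=x_0$. ∎

### 4.3. Proof of Proposition 1.3

Write $K(s)=K(z_0,s)$, and $N=N(z_0)$ at scale $s$.

*Step 1: $K(s)\sim K_0(s)$.* By (4), for $p\ge1$ and $0<\eta\le1$,

$$\phi(z,p)\asymp\tau_z\Phi(p),\qquad\phi(z,(1+\eta)p)\ge(1+c\eta)\phi(z,p).\tag{16}$$

Also $\phi(z,p)\ge c\tau_zp$ for $p\le1$, by concavity. With (5) and (6), this gives $K_0(s)\asymp N$ for large $s$. It also gives, for fixed $z_1>z_0$ and large $s$,

$$N(z_1)+\int_{z_1}^\infty p(y,s)\,dy\le Ce^{-\alpha_1(z_1-z_0)}N.\tag{17}$$

Fix $\varepsilon\in(0,1)$, and set

$$W_\pm(z)=\exp\Big((1\pm\varepsilon)\int_z^\infty p(y,s)\mathbf 1_{\{y\le z_1+1\}}\,dy\Big).$$

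By (16) and the continuity assumption, there is $\delta\in(0,1)$ such that $|p(y,s)/p(z,s)-1|\le\varepsilon/4$ whenever $z\in[z_0,z_1]$, $y\in[z,z+\delta]$ and $s$ is large. Jumps larger than $\delta$ have bounded rate on $[z_0,z_1]$. Writing $\mathcal LW(z)=\int(W(z+v)-W(z))\Pi(z,dv)$ and using (16), we obtain on this interval, for large $s$,

$$-\frac{\mathcal LW_+}{W_+}\ge\phi\big(z,(1+\tfrac\varepsilon2)p(z,s)\big)-O(1)\ge s,\qquad-\frac{\mathcal LW_-}{W_-}\le\phi\big(z,(1-\tfrac\varepsilon2)p(z,s)\big)+O(1)\le s.$$

Let $\sigma$ be the first time at which $Z\ge z_1$. Stopped at $\sigma$, the process $e^{st}W_+(Z_t)$ is a supermartingale and $e^{st}W_-(Z_t)$ is a submartingale. Both are dominated by a multiple of $e^{s\zeta}$. Hence

$$W_-(z_0)/W_-(z_1)\le\mathbb E_{z_0}[e^{s\sigma}]\le W_+(z_0).$$

By Lemma 3.3, $0\le K(s)-\ln\mathbb E_{z_0}[e^{s\sigma}]\le C(N(z_1)+1)$. Use (17), and let $s\to\infty$, then $z_1\to\infty$ and $\varepsilon\to0$.

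*Step 2: the saddle point.* The function $K_0$ is strictly convex and differentiable, since each $\phi(z,\cdot)$ is smooth and strictly concave. Bound $K_0'(s)$ by the difference quotients of $K_0$ on $[(1-\eta)s,s]$ and $[s,(1+\eta)s]$. Step 1 and (14) give $K_0'(s)\sim K'(s)$. Since $sK''\asymp K'$, it follows that $(K_0')^{-1}(t)\sim s(z_0,t)$.

*Step 3: the mass.* Take $s=s(z_0,t)$ and let $I(z)=\sup_{u>0}(ut-K(z,u))$. By (14), $I(z_0)=\int_0^suK''(u)\,du\ge cN$.

Let $\delta$ be small and $z\in[z_0,z_0+\delta]$. The proof of Lemma 4.1(ii) gives $s(z,t)\in[s/2,2s]$. So $|I(z)-I(z_0)|\le C\delta N+C$ by Lemma 3.3 and (7). Theorem 3.1 gives $-\ln\mathbb P_z(\zeta>t)=I(z)+O(\ln N)$. By Section 4.2, these starting points carry almost all of $m(t)$. Hence $-\ln m(t)\sim I(z_0)$.

Finally, by Steps 1 and 2, replacing $K$ by $K_0$ changes $I(z_0)$ by $o(N)$. ∎

## 5. Self-similar profiles: proof of Theorem 1.5

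Let $\nu^\lambda$ be the image of $\nu_\lambda$ under $x\mapsto x/g(\lambda)$.

**Lemma 5.1.** *The family $(\nu^\lambda)$ is tight on $(0,\infty)$.*

*Proof.* Take $s=\lambda$ and rescale time so that $\lambda=1$. By (5) and (A1), $n_*=-\ln g(\lambda)+O(1)$. Under $\nu_1$, the time $\zeta$ is a standard exponential variable. So $\int w_{1/2}\,d\nu_1=2$, while $w_{1/2}(z)\ge ce^{c(n_*-z)}$ for $z\le n_*$ by Lemma 3.3. This controls the left tail.

For $z\ge n_*+h$, Lemma 2.1 gives $\mathbb P_z(\zeta\le Ce^{-\alpha_1h})\ge1/2$. Since $\mathbb P_{\nu_1}(\zeta\le r)\le r$, we get $\nu_1([n_*+h,\infty))\le Ce^{-\alpha_1h}$. ∎

*Proof of (i).* We use the following form of [9, Theorem 1.8]. Let $\alpha<0$ and $0<\int y(1-y)B_0(dy)<\infty$. If a probability measure $\varrho$ on $(0,\infty)$ satisfies

$$\int x^\alpha\int_0^1\big(f(xy)-f(x)\big)yB_0(dy)\,\varrho(dx)=-\int f\,d\varrho\qquad\text{for all }f\in C_c^1(0,\infty),\tag{18}$$

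then $\varrho$ is the law of $R^{1/|\alpha|}$.

Quasi-stationarity gives $\int\mathcal A_\lambda f\,d\nu^\lambda=-\int f\,d\nu^\lambda$, where, with $g=g(\lambda)$,

$$\mathcal A_\lambda f(x)=\frac{\tau(gx)}\lambda\int_0^1\frac{f(xy)-f(x)}{1-y}\cdot\frac{(1-y)yB(gx,dy)}{\tau(gx)}.$$

The function $y\mapsto(f(xy)-f(x))/(1-y)$ is continuous and bounded uniformly in $x$. It depends continuously on $x$ in the supremum norm, and it vanishes when $x$ is small. Moreover $\tau(gx)/\lambda\to x^\alpha$ locally uniformly as $\lambda\to\infty$, and $\tau$ is monotone. So $\mathcal A_\lambda f$ is uniformly bounded and converges locally uniformly to the integrand of (18).

Every limit point of $\nu^\lambda$ therefore satisfies (18). Lemma 5.1 and Theorem 1.2 conclude the proof. ∎

*Proof of (ii).* We work in the variable $z$. Let $U$ be the potential measure of the subordinator associated with $B_0$. Its support is $[0,\infty)$, and $U(I-z)$ is bounded in $z$ for each bounded interval $I$. By the time change, $G_0(z,dy)=U(dy-z)/\tau_y$. Since $\lambda\nu_\lambda G_0=\nu_\lambda$,

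$$\tau_y\,\nu_\lambda(dy)=\lambda\,(\nu_\lambda*U)(dy).\tag{19}$$

The function $s(x_0,\cdot)$ is continuous and increases to $\infty$, so it takes every large integer value $n$. By Theorem 1.2 and the assumption, there are reals $b_n$ such that the translate $\varrho_n$ of $\nu_n$ by $-b_n$ converges weakly to a probability measure $\varrho$. By Lemma 5.1, $\tau_{b_n}\asymp n$, so $b_n\to\infty$.

The nondecreasing functions $a_n(y)=\tau_{b_n+y}/n$ are locally bounded above and away from $0$, uniformly in $n$. By (19), $a_n\varrho_n=\varrho_n*U$, which converges vaguely to $\varrho*U$. Consequently $\varrho$ and $\varrho*U$ have the same support, and this support contains a half-line $(y_1,\infty)$.

Let $\bar a$ be a pointwise subsequential limit of $a_n$, and $y>y_1$ a continuity point of $\bar a$. By monotonicity, $\bar a(y)$ is the limit of $(\varrho*U)(I)/\varrho(I)$ as $I$ shrinks to $y$ through open intervals whose endpoints are not atoms of either measure. This does not depend on the subsequence. Hence $a_n\to\bar a$ at all continuity points in $(y_1,\infty)$.

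For large $z$, let $n$ be the largest integer with $b_n\le z$. Then $\tau_{b_n+y}\le\tau_{z+y}\le\tau_{b_{n+1}+y}$, so $\tau_{z+y}/n\to\bar a(y)$ at these points. Every real $h$ is a difference of two such points. Thus $\tau_{z+h}/\tau_z$ has a positive limit for every $h$, which is regular variation. ∎

## 6. Finite splitting rates: proof of Theorem 1.6

Put $\lambda=a(1)$ and $m_h(t)=\mathbb P(X(t)>1-h)$. Since $\mathbb E_x[\zeta]\ge1/a(x)$, we have $a(x)\to\infty$ as $x\to0$. Hence $\inf_{x\le1-h}a(x)>\lambda$ for every $h\in(0,1)$.

*Step 1: exponential moments.* We claim that

$$\sup_{x\le u}\mathbb E_x[e^{\theta\zeta}]<\infty\qquad\text{whenever }\theta<\inf_{x\le u}a(x).\tag{20}$$

On a small interval $(0,\varepsilon]$, this is Khasminskii's bound. Next, $q$ is bounded on $\{\varepsilon\le y\le x\le1\}$. So we can cut $[\varepsilon,u]$ into finitely many intervals, each of which is left at rate at least some $\theta'>\theta$. Given the past, the time spent in each is dominated by an exponential variable with parameter $\theta'$. This proves (20).

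*Step 2: the mass near $1$.* By (20), $\limsup t^{-1}\ln m(t)\le-\lambda$. A particle that starts close to $1$ and never jumps gives the matching lower bound for $m_h$. Thus $\ln m_h(t)\sim\ln m(t)\sim-\lambda t$.

Let $A>\sup_{x>1-h}a(x)$. Adding $A$ to the generator restricted to $(1-h,1]$ gives a bounded positive operator. So $e^{At}m_h(t)$ is a power series in $t$ with nonnegative coefficients. The function $u\mapsto Ae^u+\ln m_h(e^u)$ is therefore convex. It is equivalent to $(A-\lambda)e^u$, and by convexity so is its derivative. Hence $m_h'/m_h\to-\lambda$. As $-m_h'/m_h\le A$, we get, for every $\eta>0$,

$$\frac{m_h(t-r)}{m_h(t)}\to e^{\lambda r},\qquad\frac{m_h(t-r)}{m_h(t)}\le C_{h,\eta}\,e^{(\lambda+\eta)r}\quad(0\le r\le t).\tag{21}$$

*Step 3: convergence.* Define $G_\lambda$ as in Section 3.4, in the variable $x$. By (20), the measure $\Gamma_h=\int_0^{1-h}q(1,y)G_\lambda(y,\cdot)\,dy$ is finite. For $E\subset(0,1-h]$,

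$$\begin{aligned}\mathbb P(X(t)\in E)={}&\mathbb P(X(0)\le1-h,\ X(t)\in E)\\&+\int_0^t\mathbb E\Big[\mathbf 1_{\{X(t-r)>1-h\}}\int_0^{1-h}q(X(t-r),y)\,\mathbb P_y(X(r)\in E)\,dy\Big]dr.\end{aligned}$$

Divide by $m_h(t)$. The first term tends to $0$ by (20). If $q(X(t-r),y)$ is replaced by $q(1,y)$, the second term tends to $\Gamma_h(E)$, uniformly in $E$, by (20), (21) and dominated convergence.

To control this replacement, fix $\eta>0$. Choose $h_0$ so that $|q(x,y)-q(1,y)|\le\eta\,q(1,y)$ for $1-h_0\le y\le x\le1$, and let $h<h_0$. As $t\to\infty$, the range $y\ge1-h_0$ contributes an error of at most $\eta\|\Gamma_h\|$. The range $y<1-h_0$ contributes at most

$$C(h_0)\sup_{x>1-h}\int_0^{1-h_0}|q(x,y)-q(1,y)|\,dy.$$

The map $x\mapsto q(x,\cdot)\mathbf 1_{(0,x)}$ is continuous in $L^1$, by Scheffé's lemma and the continuity of $a$. So this last bound is less than $\eta$ for small $h$.

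Use the bounded Lipschitz metric associated with the complete distance $|\ln x-\ln y|$. We have shown that, for large $t$, $\rho_t$ is within $O(\eta+h)$ of $(\delta_1+\Gamma_h)/(1+\|\Gamma_h\|)$. This measure depends neither on $t$ nor on $\mu_0$. So $\rho_t$ is Cauchy, and its weak limit $\nu$ does not depend on $\mu_0$.

*Step 4: identification.* Decomposing at the first jump and using the $L^1$ continuity above, we see that $P_r$ preserves bounded continuous functions on $(0,1]$. Passing to the limit in $\rho_tP_r=(m(t+r)/m(t))\rho_{t+r}$ shows that $\nu$ is quasi-stationary. Its rate is $\lambda$, because $\ln m(t)\sim-\lambda t$. By (20), its support has supremum $1$. Any other such quasi-stationary distribution is an admissible initial profile, and so equals $\nu$. ∎

## 7. Examples

**Example 1 (a size-dependent kernel).** Take (3) with $\kappa$ continuous on $(0,\infty)\times[0,1]$. Then $\phi(x,p)\sim\beta^{-1}\Gamma(1-\beta)\kappa(x,1)x^\alpha p^\beta$, locally uniformly in $x$. By dominated convergence, $K_0(s)\sim Js^{1/\beta}$, where

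$$J=\int_0^{x_0}\Big(\frac{\Gamma(1-\beta)}\beta\,\kappa(x,1)\,x^\alpha\Big)^{-1/\beta}\frac{dx}x.$$

Proposition 1.3 gives

$$s(x_0,t)\sim(\beta t/J)^{\beta/(1-\beta)},\qquad-\ln m(t)\sim(1-\beta)(\beta/J)^{\beta/(1-\beta)}\,t^{1/(1-\beta)}.$$

If $\kappa(x,y)\to\kappa_0(y)$ as $x\to0$, Theorem 1.5(i) applies with $g(\lambda)=\lambda^{1/\alpha}$ and $B_0(dy)=\kappa_0(y)(1-y)^{-1-\beta}dy$. When $\kappa$ does not depend on $x$, we recover the rates of [9].

**Example 2 (no self-similar profile).** Let $B(x,dy)=\tau(x)(1-y)^{-1-\beta}dy$, with $\tau(x)=x^\alpha e^{\varepsilon\sin(\ln x)}$ and $0<\varepsilon\le|\alpha|$. By Theorem 1.5(ii), no rescaling makes a solution with bounded support converge. Theorem 1.2 still describes it in total variation. By uniqueness in Theorem 1.1, $\nu_{\lambda e^{2\pi|\alpha|}}$ is the image of $\nu_\lambda$ under $x\mapsto e^{-2\pi}x$. The rescaled profile is thus asymptotically periodic in $\ln s(x_0,t)$.

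**Example 3 (unbounded initial support).** Let $B(x,dy)=x^\alpha B_0(dy)$ satisfy (A), with $\phi_0$ regularly varying at $\infty$ with index $\beta\in(0,1)$. By [9, Lemma 3.4], $F(t)=-\ln\mathbb P(\zeta>t\mid X(0)=1)$ is regularly varying with index $1/(1-\beta)$. Suppose that $H(x)=-\ln\mathbb P(X(0)>x)$ is regularly varying at $\infty$ with index $\gamma>0$.

Choose $x(t)$ such that $n(t):=H(x(t))\sim F(tx(t)^\alpha)\to\infty$. By self-similarity, for $0\le y<y'\le\infty$,

$$\mathbb P\big(yx(t)<X(0)\le y'x(t),\ \zeta>t\big)\le\exp\big(-n(t)\,(y^\gamma+y'^{\,\alpha/(1-\beta)}+o(1))\big).$$

On the other hand, for every $y>0$,

$$m(t)\ge\exp\big(-n(t)\,(y^\gamma+y^{\alpha/(1-\beta)}+o(1))\big).$$

The function $y^\gamma+y^{\alpha/(1-\beta)}$ tends to $\infty$ at $0$ and at $\infty$, and has a unique minimizer $y_*$. A finite covering argument gives $X(0)/x(t)\to y_*$ in probability, conditionally on $\zeta>t$. So condition 3 of Theorem 1.4 holds.

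Here the $\nu_\lambda$ are dilates of the law of $R^{1/|\alpha|}$, so the rescaled profile converges to that law in total variation. This covers the initial densities with $\ln u_0(x)\sim-Cx^\gamma$ considered in [9, Theorem 1.6(ii)], with no assumption on $(\ln m)'$.
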